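\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Graded nil algebras of quadratic growth]{Graded nil algebras of
quadratic growth and Bergman's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct over every field an infinite dimensional graded algebra of
quadratic growth whose homogeneous elements of positive degree are all
nilpotent. Its component of degree $k$ has dimension at most
$(1+\varepsilon)k+1$, where $\varepsilon>0$ is arbitrary, whilst Bergman's gap
theorem gives the lower bound $k+1$. Over uncountable fields we prove that
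$1+\varepsilon$ cannot be replaced by $1+o(1)$, and that the same obstruction
applies to all algebraic algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Kurosh problem asks whether a finitely generated algebraic algebra has to be
finite dimensional. Golod \cite{G} showed that the answer is negative even for
nil algebras. His examples grow exponentially, and it is natural to ask how
small a counterexample can be. Size is measured by the function
$n\mapsto\dim V^n$, where $V$ is a finite dimensional generating subspace
containing the identity.

There is a classical lower bound. By Bergman's gap theorem (see
\cite[Theorem 2.5]{KL}), either the growth is at most linear or
$\dim V^n\ge\binom{n+2}2$ for all $n$. In the former case the algebra satisfies a
polynomial identity \cite{SSW}, and then the Kurosh problem has a positive
answer \cite{Ka}. Quadratic growth is therefore the first place where a
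counterexample may occur, and the coefficient of $n^2$ is at least $\frac12$.

Small counterexamples have been found mainly over countable fields. There
Lenagan and Smoktunowicz \cite{LS} constructed an infinite dimensional nil
algebra of polynomial growth, and in \cite{LSY} the Gelfand-Kirillov dimension
was brought down to at most $3$. Over an arbitrary field Bell and Young
\cite{BY} obtained nil algebras growing more slowly than any given
superpolynomial function. For nil algebras with prescribed or oscillating growth
see \cite{GZ}.

The problem has a homogeneous version. A graded algebra is \emph{graded nil} if
its homogeneous elements of positive degree are nilpotent. The associated graded
algebra of an algebraic algebra has this property and has the same growth
function. Thus one may first ask whether, over a given field, there is an
infinite dimensional graded nil algebra of quadratic growth. Bartholdi \cite{B}
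derived such an algebra over the field with two elements from the Grigorchuk
group. Smoktunowicz and Bartholdi \cite{SB} constructed graded Jacobson radical,
and hence graded nil, algebras of Gelfand-Kirillov dimension $2$ over countable
fields. Over an uncountable field the elements cannot be treated one at a time,
and we know of no earlier example of quadratic growth in this case.

In this paper we answer the homogeneous question for all fields. We construct
graded nil algebras for which the coefficient of $n^2$ is arbitrarily close to
$\frac12$ (Theorem~\ref{main}). Quadratic growth can still be achieved when the
homogeneous $r\times r$-matrices are also required to be nilpotent, for any fixed
$r$ (Theorem~\ref{matrices}). In the opposite direction, we improve Bergman's
bound: over an uncountable field the coefficient is strictly larger than
$\frac12$ for every infinite dimensional graded nil algebra and for every
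infinite dimensional algebraic algebra (Theorem~\ref{lower} and
Corollary~\ref{algebraic}). As a statement about the lower limit of
$n^{-2}\dim V^n$, this is optimal even for nil algebras (Theorem~\ref{nil}).

We emphasise that the inhomogeneous question is not settled here. We do not know
whether an infinite dimensional nil algebra over an uncountable field can have
quadratic growth at all scales. Remark~\ref{open} explains what is missing.

The material is divided as follows. In Section~\ref{towers} we introduce towers
of polynomials and estimate the growth of the algebras they define
(Theorem~\ref{growth}). In Section~\ref{gradednil} we choose the towers so that
these algebras are graded nil. Section~\ref{least} contains the lower bound and
the proof of its optimality.

\section{Towers of polynomials}\label{towers}

This section describes a class of algebras whose growth is close to Bergman's
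bound. We define an algebra by specifying the linear functionals that survive on
it, as in Macaulay's inverse systems. The idea is as follows. A Sturmian word has
exactly $k+1$ factors of length $k$, and it is built by repeating a block many
times and then inserting a defect. We replace the defect by a polynomial. If the
block is repeated often enough, only a small proportion of the factors begin or
end inside that polynomial, and so the count hardly changes. The strategy of
giving each family of elements its own scale, with the scales far apart, goes
back to \cite{LS}.

Throughout the paper $F$ is a field, algebras are associative with identity, and
$K$ denotes an arbitrary commutative $F$-algebra. By a \emph{graded algebra} we
mean an algebra $A=\bigoplus_{k\ge0}A_k$ with $A_0=F$ which is generated by the
finite dimensional space $A_1$. We call $A$ \emph{nil} if all elements of
$\bigoplus_{k\ge1}A_k$ are nilpotent, and we write
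\[
H_A(n)=\sum_{k=0}^n\dim A_k.
\]

Let $R=F\langle x,y\rangle=\bigoplus_{k\ge0}R_k$ be the free algebra, equipped with
the bilinear form $\langle\cdot,\cdot\rangle$ for which the words are
orthonormal. Extending the form linearly and entrywise, we obtain
$\langle p,f\rangle\in M_r(K)$ for $p\in R$ and $f\in M_r(R\otimes K)$. If $p$ and
$f$ are homogeneous of the same degree, then
\begin{equation}\label{mult}
\langle pq,fg\rangle=\langle p,f\rangle\langle q,g\rangle
\end{equation}
for all $q\in R$ and $g\in M_r(R\otimes K)$.

\begin{definition}\label{windowdef}
Let $0\ne p\in R_m$ and let $t,k\ge0$ satisfy $t+k\le m$. The \emph{window} of $p$
with starting point $t$ and length $k$ is the smallest subspace
$W(p,t,k)\subset R_k$ such that $p\in R_t\,W(p,t,k)\,R_{m-t-k}$. It is spanned by
the polynomials
\[
\sum_{|w|=k}\langle p,uwv\rangle w,
\]
where $u$ and $v$ are words of lengths $t$ and $m-t-k$, respectively. Let $W_k(p)$
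be the sum of all windows of $p$ of length $k$, with $W_k(p)=0$ for $k>m$. Denote
by $b_p(t)$ the rank of $p$ as an element of $R_t\otimes R_{m-t}$, and set
\[
\beta(p)=\sum_{t=0}^{m-1}b_p(t)^2.
\]
\end{definition}

When $p$ is written as a product, we say that a window \emph{meets} or
\emph{contains} a factor if the set of letter positions $t+1,\dots,t+k$ meets or
contains the set of positions of that factor.

\begin{remark}\label{basic}
(a) We have $\dim W(p,t,k)\le b_p(t)b_p(t+k)$. Indeed, there are subspaces
$L\subset R_t$ and $M\subset R_{m-t-k}$ of dimensions $b_p(t)$ and $b_p(t+k)$ such
that $p\in LR_{m-t}\cap R_{t+k}M=LR_kM$.

(b) Let $p=p_1p_2p_3$ with non-zero homogeneous factors. If $t+k\le\deg p_2$, then
\[
W(p,\deg p_1+t,k)=W(p_2,t,k)\quad\text{and}\quad b_p(\deg p_1+t)=b_{p_2}(t).
\]
In particular, $\beta(pq)=\beta(p)+\beta(q)$, and a window of a power of $p$ depends
only on its length and on its starting point modulo $\deg p$. Clearly
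$\beta(p)\ge\deg p$.

(c) If $p$ is a linear combination of non-zero $p_j\in R_m$, then
$W(p,t,k)\subset\sum_jW(p_j,t,k)$.
\end{remark}

\begin{definition}\label{towerdef}
For $i\ge0$, let $a_i$ be a positive integer and let $g_i$ be a non-zero polynomial
in non-commuting variables $X$ and $Y$ which is homogeneous in each variable and
has positive degree in $Y$. Put $X_{-1}=y$, $X_0=x$ and
\begin{equation}\label{recursion}
G_i=g_i(X_i,X_{i-1}),\qquad X_{i+1}=X_i^{a_i}G_i\qquad\text{for }i\ge0.
\end{equation}
We call the sequence $(X_i)$ a \emph{tower} and write $m_i=\deg X_i$.
\end{definition}

If $g_i=Y$ for all $i$, then \eqref{recursion} is the usual recursion for standard
Sturmian words, see \cite[Chapter 2]{L2}.

\begin{lemma}\label{nonzero}
The polynomials $X_i$ and $G_i$ are homogeneous and non-zero.
\end{lemma}

\begin{proof}
Homogeneity is clear. Let $\overline p$ denote the lexicographically largest word
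of a non-zero homogeneous $p$, so that $\overline{pq}=\overline p\,\overline q$. We
show by induction that $X_i$ and $X_{i-1}$ are non-zero and that $\overline X_i$ and
$\overline X_{i-1}$ do not commute. This is true for $i=0$.

Two non-commuting words generate a free monoid of rank two \cite[Chapter 1]{L1}.
Hence distinct monomials of $g_i$ give polynomials with distinct largest words.
It follows that $G_i\ne0$ and
$\overline X_{i+1}=\overline X_i^{\,a_i}w(\overline X_i,\overline X_{i-1})$ for some
monomial $w$ of $g_i$. Since $w$ contains $Y$, the word $X^{a_i}w$ does not commute
with $X$. By freeness, $\overline X_{i+1}$ does not commute with $\overline X_i$.
\end{proof}

To a tower we attach the spaces
\[
P_k=\sum_{i\ge0}W_k(X_i)\quad\text{and}\quad
I_k=\{f\in R_k\mid\langle p,f\rangle=0\text{ for all }p\in P_k\}.
\]
A polynomial $f\in R_k$ belongs to $I_k$ if and only if $\langle X_i,ufv\rangle=0$
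for all $i\ge0$ and all words $u$ and $v$. Therefore $I=\bigoplus_kI_k$ is an ideal.
We call $A=R/I$ \emph{the algebra of the tower}. It satisfies
$\dim A_k=\dim P_k$, and it is infinite dimensional because
$0\ne X_i\in P_{m_i}$ and $m_i\to\infty$. Observe that a matrix
$f\in M_r(R_k\otimes K)$ is zero in $M_r(A\otimes K)$ if and only if
$\langle p,f\rangle=0$ for all $p\in P_k$.

It follows from \eqref{recursion} by induction that for $j>i\ge0$ the polynomial
$X_j$ is a linear combination of products, all of degree $m_j$, of factors
$X_{i+1}$ and $X_i$. We use this several times.

\begin{lemma}\label{recurrence}
If $i\ge0$ and $k\ge2m_{i+1}$, then $P_k$ is contained in the ideal of $R$ generated
by $X_i$.
\end{lemma}

\begin{proof}
For $j\le i$ we have $W_k(X_j)=0$. For $j>i$ it is enough, by
Remark~\ref{basic}.(c), to consider a product of factors $X_{i+1}$ and $X_i$. Each
of these factors begins with $X_i$ and has degree at most $m_{i+1}$. Thus a window
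of length $k$ contains a factor $X_i$, and so it is spanned by polynomials of the
form $BX_iC$.
\end{proof}

Fix $0<\varepsilon\le1$ and let $\delta_i=2^{-i-1}\varepsilon/5$. We say that a tower is
\emph{$\varepsilon$-sparse} if
\begin{equation}\label{sparse}
\beta(X_i)+\beta(G_i)\le\delta_ia_i\quad\text{for all }i\ge0.
\end{equation}
The left hand side does not depend on $a_i$. Hence, when the data are chosen in
the order $g_0,a_0,g_1,a_1,\dots$, condition \eqref{sparse} holds as soon as each
$a_i$ is large enough. It implies that $a_i>\deg G_i$. Moreover, since
$\beta(X_{i+1})=a_i\beta(X_i)+\beta(G_i)$ and $m_{i+1}\ge a_im_i$, it gives
\begin{equation}\label{density}
\frac{\beta(X_i)}{m_i}\le1+\sum_{j=0}^{i-1}\delta_j\quad\text{for all }i\ge0.
\end{equation}

\begin{lemma}\label{interval}
Suppose that the tower is $\varepsilon$-sparse. Let $i\ge1$ and
$k\ge a_{i-1}m_{i-1}$, and let $Q$ be a product of factors $X_i$ and $X_{i-1}$. If
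$J$ is a set of at most $k+m_{i-1}+\deg G_{i-1}$ consecutive integers $t$ with
$0\le t<\deg Q-k$, then
\[
\sum_{t\in J}\dim W(Q,t,k)\le(1+\varepsilon)k.
\]
\end{lemma}

\begin{proof}
Write $U=X_{i-1}$, $G=G_{i-1}$, $m=m_{i-1}$, $\delta=\delta_{i-1}$ and $n=\#J$. Since
$k\ge a_{i-1}$, inequality \eqref{sparse} gives
\[
m+\deg G\le\beta(U)+\beta(G)\le\delta k,
\]
and in particular $n\le(1+\delta)k$. By Remark~\ref{basic}.(a),
\[
\sum_{t\in J}\dim W(Q,t,k)\le\frac12\sum_{t\in J}b_Q(t)^2
 +\frac12\sum_{t\in J+k}b_Q(t)^2.
\]

Substituting $X_i=U^{a_{i-1}}G$, we view $Q$ as a product of factors $U$ and $G$ in
which the starting points of different factors $G$ are at least $m_i$ apart. To
a factor $p$ starting at $s$ we assign the points $s,\dots,s+\deg p-1$. Then $n$
consecutive points are covered by at most $n/m+2$ factors $U$ and at most
$n/m_i+2$ factors $G$. By Remark~\ref{basic}.(b), each of the two sums on the right
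is therefore at most
\[
n\Bigl(\frac{\beta(U)}m+\frac{\beta(G)}{m_i}\Bigr)+2\bigl(\beta(U)+\beta(G)\bigr).
\]
Let $\Delta=\sum_j\delta_j=\varepsilon/5$. Using \eqref{density} and
$\beta(G)/m_i\le\delta$, we bound this by
$(1+\Delta)^2k+2\Delta k\le(1+\varepsilon)k$.
\end{proof}

We can now estimate the growth. Note that the intervals
$[a_{i-1}m_{i-1},a_im_i]$, where $i\ge1$, cover all $k\ge a_0$.

\begin{theorem}\label{growth}
Let $A$ be the algebra of an $\varepsilon$-sparse tower. Let $i\ge1$ and
$a_{i-1}m_{i-1}\le k\le a_im_i$, and suppose that $g_i$ has $T$ monomials and degree
$\nu$ in $Y$. Then
\[
\dim A_k\le2T(\nu+1)k.
\]
If $\nu=1$, then $\dim A_k\le(1+\varepsilon)k$. Finally, if $g_0$ has degree $1$ in
$Y$, then $\dim A_k\le k+1$ for all $k\le a_0$.
\end{theorem}

\begin{proof}
Let first $i\ge0$ and $k\le a_im_i$. For $0\le j\le i$ the polynomial $X_j$ is a left
factor of $X_i$. For $j>i$ it is a linear combination of products of factors $X_i$
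and $G_i$ in which any two factors $G_i$ are separated by $X_i^{a_i}$. A window of
length $k$ of such a product meets at most one $G_i$. By
Remark~\ref{basic}.(b)--(c) we obtain, for all large $N$,
\begin{equation}\label{reduction}
P_k\subset\sum_wW_k(Q_w),\quad\text{where}\quad
Q_w=X_i^N\,w(X_i,X_{i-1})\,X_i^N
\end{equation}
and $w$ runs through the monomials of $g_i$. If $g_i$ has degree $1$ in $Y$, then all
the $Q_w$ are factors of a single product of the form $X_i^NX_{i-1}X_i^N$ with a
larger $N$, and so
\begin{equation}\label{onedefect}
P_k\subset W_k(X_i^NX_{i-1}X_i^N).
\end{equation}
For $i=0$ the right hand side is spanned by $k+1$ words. This proves the last
claim.

From now on let $i\ge1$ and $k\ge a_{i-1}m_{i-1}$. Write $U=X_{i-1}$, $G=G_{i-1}$,
$a=a_{i-1}$ and $m=m_{i-1}$. A window of $Q_w$ which meets none of the $\nu$ factors
$X_{i-1}$ is a window of a power of $X_i$. It is thus equal to $W(Q_w,t,k)$ for some
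$0\le t<m_i$, and here $m_i=am+\deg G\le k+\deg G$. The windows meeting a given
factor $X_{i-1}$ start at fewer than $k+m$ consecutive points. Applying
Lemma~\ref{interval} to these $\nu+1$ sets of starting points gives
$\dim W_k(Q_w)\le2(\nu+1)k$. The first claim now follows from \eqref{reduction}.

Assume that $\nu=1$. Let $s=Nm_i$ and
\[
Q=X_i^NUX_i^N=(U^aG)^NU^a\cdot UG(U^aG)^{N-1}.
\]
The first expression shows that $W(Q,t,k)$ is a window of a power of $X_i$ when
$t\ge s+m$. The second one shows that the same is true when $t+k\le s+am$. Consider
\[
J=\{t\in\mathbb Z\mid s+am-k-m_i<t<s+m\}.
\]
The first $m_i$ elements of $J$ satisfy $t+k\le s+am$ and represent all residues
modulo $m_i$. Hence they give all windows of length $k$ of powers of $X_i$. Every
other window of $Q$ of length $k$ has its starting point in $J$, and therefore
$W_k(Q)=\sum_{t\in J}W(Q,t,k)$. Since $\#J=k+m+\deg G-1$, Lemma~\ref{interval} and
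\eqref{onedefect} yield $\dim A_k\le(1+\varepsilon)k$.
\end{proof}

\section{Graded nil algebras}\label{gradednil}

Here we select the polynomials $g_i$. Level $2d-2$ of the tower takes care of all
elements of degree $d$ at once, and the odd levels serve to adjust the degrees.
The case $d=1$ shows the mechanism: the coefficient of a word in
$(\lambda x+\mu y)^N$ does not change when two letters are interchanged, and so this
power is orthogonal to the ideal generated by $xy-yx$.

The following is our main result.

\begin{theorem}\label{main}
Let $F$ be a field and let $0<\varepsilon\le1$. There exists an infinite dimensional
graded $F$-algebra $A$, generated by two elements of degree one, with the following
properties.
\begin{itemize}
\item[(i)] $\dim A_k\le(1+\varepsilon)k+1$ for all $k\ge0$.
\item[(ii)] For every $d\ge1$ there is $N$ such that $f^N=0$ for all commutative
$F$-algebras $K$ and all $f\in A_d\otimes K$.
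\item[(iii)] If $F$ contains a non-zero element which is not a root of unity, then
$M_2(A_1)$ contains a matrix which is not nilpotent. If $F$ is uncountable, then $A$
is not nil.
\end{itemize}
\end{theorem}

At the cost of the constant, the obstruction in (iii) can be postponed to matrices
of any size.

\begin{theorem}\label{matrices}
Let $F$ be a field and let $r\ge1$. There exist a constant $C$ and an infinite
dimensional graded $F$-algebra $A$, generated by two elements of degree one, such
that $\dim A_k\le Ck$ for all $k\ge1$ and every matrix in $M_r(A_d\otimes K)$ is
nilpotent for all $d\ge1$ and all commutative $F$-algebras $K$.
\end{theorem}

\begin{remark}\label{compare}
(a) In contrast to \cite{B} and \cite{SB}, there is no restriction on the field, and
nilpotency is preserved by all extensions of scalars. By (i),
\[
\limsup_{n\to\infty}n^{-2}H_A(n)\le\frac{1+\varepsilon}2,
\]
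which is within the factor $1+\varepsilon$ of Bergman's bound.

(b) Smoktunowicz \cite{S} proved that a graded nil algebra need not be Jacobson
radical. Over an uncountable field the radical of a finitely generated algebra is
nil \cite{A}. Thus, by (iii), this phenomenon occurs over uncountable fields already
for quadratic growth.
\end{remark}

The proofs rest on two lemmas. We denote by
\[
s_n(Z_1,\dots,Z_n)=\sum_{\sigma}\sgn(\sigma)Z_{\sigma(1)}\cdots Z_{\sigma(n)}
\]
the standard polynomial, where $\sigma$ runs through the permutations of
$1,\dots,n$. According to the Amitsur-Levitzki theorem \cite{AL}, $s_{2r}$ vanishes on
$r\times r$-matrices over any commutative ring.

\begin{lemma}\label{orthogonal}
Let $X,Y\in R$ be homogeneous and non-zero, and let $d\ge1$ be coprime to
$m=\deg X$.

\textup{(a)} If $f\in R_d\otimes K$, then all powers of $f$ are orthogonal to the
ideal of $R$ generated by
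\[
E=X^{d-1}(X^dY-YX^d)X^{d-1}.
\]

\textup{(b)} Let $e\ge0$ be such that $d$ divides $em+\deg Y$, and put
$Z_l=X^{ld+e}Y$. If $f\in M_r(R_d\otimes K)$, then all powers of $f$ are orthogonal to
the ideal of $R$ generated by
\[
E=s_{2r}(Z_1,\dots,Z_{2r})X^d.
\]
\end{lemma}

\begin{proof}
It is enough to show that $\langle BEC,f^N\rangle=0$ when $B$ and $C$ are words and
$\deg(BEC)=dN$. Choose $0\le j<d$ such that $\deg(BX^j)=dn_0$ for some integer $n_0$.

(a) Write
\[
BX^{2d-1}YX^{d-1}C=(BX^j)\,X^d\,(X^{d-1-j}YX^{d-1}C)
\]
and $f^N=f^{n_0}f^mf^{N-n_0-m}$. By \eqref{mult} the pairing is a product of three
elements of $K$. Recombining the first and the third of them, we get
\[
\langle BX^{2d-1}YX^{d-1}C,f^N\rangle
=\langle X^d,f^m\rangle\,\langle BX^{d-1}YX^{d-1}C,f^{N-m}\rangle.
\]
Next choose $0\le j'<d$ such that $d$ divides $\deg(BX^{d-1}YX^{j'})$. The same
computation applied to
\[
BX^{d-1}YX^{2d-1}C=(BX^{d-1}YX^{j'})\,X^d\,(X^{d-1-j'}C)
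\]
gives the same value. Hence the two terms of $BEC$ cancel.

(b) Let $Z_l'=X^{ld+e-j}YX^j$. Then $Z_lX^j=X^jZ_l'$ and $\deg Z_l'=dn_l$ for an integer
$n_l$. Thus $BEC=BX^j\,s_{2r}(Z_1',\dots,Z_{2r}')\,X^{d-j}C$. Set
$M_l=\langle Z_l',f^{n_l}\rangle\in M_r(K)$ and $n'=N-\sum_{l=0}^{2r}n_l$. By
\eqref{mult},
\[
\langle BEC,f^N\rangle=\langle BX^j,f^{n_0}\rangle\,s_{2r}(M_1,\dots,M_{2r})\,
\langle X^{d-j}C,f^{n'}\rangle=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{primes}
Fix $\nu\ge1$. Suppose that a tower is constructed recursively, with $g_i=Y$ for odd
$i$ and with $g_i$ of degree $\nu$ in $Y$ for even $i$. Then the exponents can be
chosen so that the tower is $\varepsilon$-sparse, $a_i$ is even for odd $i$, and
$m_{2d-2}$ is coprime to $d$ for all $d\ge1$.
\end{lemma}

\begin{proof}
For even $i$ take any $a_i$ satisfying \eqref{sparse}. We arrange that $m_{2d-2}$ is a
prime larger than $\max\{\nu,d\}$ for all $d\ge2$. Let $i$ be odd. Then
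$m_i\equiv\nu m_{i-2}\pmod{m_{i-1}}$, and $m_{i-1}$ is either $1$ or an odd prime larger
than both $\nu$ and $m_{i-2}$. Hence $2m_i$ and $m_{i-1}$ are coprime. By Dirichlet's
theorem there are arbitrarily large even $a_i$ for which
$m_{i+1}=a_im_i+m_{i-1}$ is a prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g_{2d-2}=X^dY-YX^d$ for $d\ge1$ and let $g_i=Y$ for odd $i$. Choose the exponents
as in Lemma~\ref{primes}, and let $A$ be the algebra of the tower. All $g_i$ have
degree $1$ in $Y$, so (i) follows from Theorem~\ref{growth}.

To verify (ii), let $f\in R_d\otimes K$ and $i=2d-2$. We have $a_i>\deg G_i>d$ and
$a_{i+1}\ge2$. Therefore $X_{i+2}$, which begins with
$X_{i+1}^2=X_i^{a_i}G_iX_i^{a_i}G_i$, belongs to the ideal generated by
$X_i^{d-1}G_iX_i^{d-1}$. By Lemma~\ref{recurrence} this ideal contains $P_k$ for all
$k\ge2m_{i+3}$. By Lemma~\ref{orthogonal}.(a) it is orthogonal to the powers of $f$.
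Hence $f^N=0$ in $A\otimes K$ whenever $dN\ge2m_{i+3}$.

For (iii), let $\tau\in F$ be non-zero and not a root of unity. Define a homomorphism
$\theta\colon R\to M_2(F)$ by
\[
\theta(x)=\begin{pmatrix}1&0\\0&\tau\end{pmatrix}\quad\text{and}\quad
\theta(y)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We claim that for all even $i$ the matrix $\theta(X_i)$ is a non-zero multiple of
$\theta(x)$ and $\theta(X_{i-1})$ is invertible and antidiagonal. This holds for $i=0$.
If it holds for $i=2d-2$, then $\theta(G_i)$ is invertible and antidiagonal because
$\tau^d\ne1$, and hence so is $\theta(X_{i+1})$. The square of an antidiagonal matrix is
scalar and $a_{i+1}$ is even. Thus $\theta(X_{i+2})$ is a non-zero multiple of
$\theta(X_i)$, which proves the claim.

Let $Z=\theta(x)\otimes x+\theta(y)\otimes y\in M_2(R_1)$. Then
$\langle X_i,Z^{m_i}\rangle=\theta(X_i)\ne0$ for all $i\ge0$, and so the image of $Z$ in
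$M_2(A_1)$ is not nilpotent. Over an uncountable field, matrix rings over nil algebras
are nil \cite{A}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrices}]
We build the tower according to Lemma~\ref{primes} with $\nu=2r$ and $\varepsilon=1$. At
the level $i=2d-2$ the degree $m_i$ is coprime to $d$. We may thus choose $e\ge0$ such
that $d$ divides $em_i+m_{i-1}$ and set
\[
g_i=s_{2r}(X^{d+e}Y,X^{2d+e}Y,\dots,X^{2rd+e}Y).
\]
This polynomial is homogeneous in each variable and has $(2r)!$ distinct monomials.
By Theorem~\ref{growth}, $\dim A_k\le2(2r)!\,(2r+1)k$ for all $k\ge a_0$.

As in the previous proof, $X_{i+2}$ belongs to the ideal generated by $G_iX_i^d$.
Lemmas \ref{recurrence} and \ref{orthogonal}.(b) imply that $f^N=0$ for all
$f\in M_r(A_d\otimes K)$ whenever $dN\ge2m_{i+3}$.
\end{proof}

\section{The least growth constant}\label{least}

It remains to see whether the loss $\varepsilon$ in Theorem~\ref{main} is necessary. We
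show that over an uncountable field it is. The reason is that multiplication by a
generic linear form can have a kernel only if some basis words cannot be extended,
and such words are not counted in Bergman's argument.

\begin{theorem}\label{lower}
Let $F$ be uncountable and let $A$ be an infinite dimensional graded nil $F$-algebra.
Then
\[
\liminf_{n\to\infty}\frac{H_A(n)}{n^2}>\frac12.
\]
More precisely, there is $0\ne z\in A_1$ such that the lower limit is at least
$\frac N{2(N-1)}$ whenever $z^N=0$.
\end{theorem}

We use normal words as in the proof of the gap theorem \cite{KL}. Fix an ordered basis
$S$ of $A_1$ and order the words of each length in the alphabet $S$ lexicographically.
A word is \emph{normal} if, in $A$, it is not a linear combination of smaller words of
the same length. The normal words of length $k$ form a basis of $A_k$, and factors of
normal words are normal. Every word is a linear combination of normal words not
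exceeding it.

Let $\mathcal E_k$ be the set of normal words $w$ of length $k$ such that $sw$ is normal
for some $s\in S$, and put
\[
D_k=\dim A_k-\#\mathcal E_k.
\]

\begin{lemma}\label{generic}
Let $A$ be a graded algebra over an uncountable field. There exists $z\in A_1$ such
that, for every $k\ge0$, the kernel of left multiplication by $z$ on $A_k$ has
dimension at most $D_k$.
\end{lemma}

\begin{proof}
Let $z=\sum_{s\in S}\alpha_ss$, where the $\alpha_s$ are indeterminates. Fix $k$, and for
each $w\in\mathcal E_k$ choose $s_w\in S$ such that $s_ww$ is normal. Denote by
$c(s,w,v)$ the coefficient of $s_vv$ in the expansion of $sw$ in normal words. It
vanishes unless $s_vv\le sw$, and $c(s_w,w,w)=1$. The matrix of multiplication by $z$
has the minor
\[
\det\Bigl(\sum_{s\in S}\alpha_sc(s,w,v)\Bigr)_{v,w\in\mathcal E_k}
=\sum_{\pi,\sigma}\sgn(\pi)\prod_{w\in\mathcal E_k}\alpha_{\sigma(w)}\,
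c(\sigma(w),w,\pi(w)),
\]
where $\pi$ runs through the permutations of $\mathcal E_k$ and $\sigma$ through the maps
from $\mathcal E_k$ to $S$.

Consider a non-zero term which contributes to the monomial $\prod_w\alpha_{s_w}$. For all
$w$ we have $s_{\pi(w)}\pi(w)\le\sigma(w)w$, and in particular $s_{\pi(w)}\le\sigma(w)$. The
letters $\sigma(w)$ and the letters $s_{\pi(w)}$ form the same multiset, so
$\sigma(w)=s_{\pi(w)}$ for all $w$. This gives $\pi(w)\le w$ for all $w$, and hence $\pi$ is
the identity. We conclude that the monomial has coefficient $1$, and the minor is a
non-zero polynomial in the $\alpha_s$.

Since the field is uncountable, there are values of the $\alpha_s$ at which none of
these countably many polynomials vanishes. For these values, multiplication by $z$ on
$A_k$ has rank at least $\#\mathcal E_k$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
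There are normal words of all lengths. By K\"onig's lemma there is a left infinite word
all of whose finite factors are normal. It is not eventually periodic, because every
non-empty word is nilpotent in $A$. By the Morse-Hedlund theorem \cite{MH} it has at
least $k+1$ factors of length $k$, and they all belong to $\mathcal E_k$. Thus
\begin{equation}\label{excess}
\dim A_k\ge k+1+D_k\quad\text{for all }k\ge0.
\end{equation}

Let $z$ be as in Lemma~\ref{generic}. Then $z\ne0$, since $D_0=0$. Suppose that $z^N=0$,
so that $N\ge2$. The dimension of the kernel of a composition is at most the sum of the
dimensions of the kernels, and therefore
\[
\dim A_k\le D_k+D_{k+1}+\dots+D_{k+N-1}.
\]
Summing over $0\le k\le n-N+1$ gives $H_A(n-N+1)\le N\sum_{k\le n}D_k$. Combining this
with \eqref{excess}, we obtain
\[
H_A(n)\ge\binom{n+2}2+\frac1NH_A(n-N+1).
\]
If $c=\liminf_{n\to\infty}n^{-2}H_A(n)$ is finite, it follows that
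$c\ge\frac12+\frac cN$, that is, $c\ge\frac N{2(N-1)}$.
\end{proof}

\begin{corollary}\label{algebraic}
Let $B$ be an infinite dimensional algebraic algebra over an uncountable field,
generated by a finite dimensional subspace $V$ containing the identity. Then
\[
\liminf_{n\to\infty}\frac{\dim V^n}{n^2}>\frac12.
\]
\end{corollary}

\begin{proof}
Let $A=\bigoplus_{k\ge0}V^k/V^{k-1}$, where $V^0=F$ and $V^{-1}=0$. Then
$H_A(n)=\dim V^n$. If $k\ge1$ and $b\in V^k$ is a root of a monic polynomial of degree
$N$, then $b^N\in V^{kN-1}$. Hence $A$ is graded nil, and Theorem~\ref{lower} applies.
\end{proof}

The number $\frac12$ cannot be increased in Corollary~\ref{algebraic} either.

\begin{theorem}\label{nil}
Let $F$ be a field and let $0<\varepsilon\le1$. There exists an infinite dimensional
graded $F$-algebra $A$ with two generators which is nil and satisfies
\[
\liminf_{n\to\infty}\frac{H_A(n)}{n^2}\le\frac{1+\varepsilon}2.
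\]
\end{theorem}

\begin{proof}
For $d\ge1$ let $c=2^d-1$ and $g_{2d-2}=s_{2c}(XY,X^2Y,\dots,X^{2c}Y)$. For odd $i$ let
$g_i=Y$. Choose the exponents so that the tower is $\varepsilon$-sparse and
$a_i\ge2^{m_i}$, and let $A$ be its algebra.

Let $i$ be odd and $n=a_im_i$. Theorem~\ref{growth} gives
$\dim A_k\le(1+\varepsilon)k$ for $m_i\le k\le n$, whilst
$\sum_{k<m_i}\dim A_k\le2^{m_i}\le n$. Hence
$H_A(n)\le n+(1+\varepsilon)n(n+1)/2$, which proves the growth estimate.

Now let $f\in R$ have zero constant term and degree at most $d$. We use the standard
linear representation of the rational series $\sum_Nt^Nf^N$, see \cite{BR}. Index the
rows and columns of $M_c(F[t])$ by the $c$ words of length less than $d$, including the
empty word $\emptyset$. Define a homomorphism $\theta\colon R\to M_c(F[t])$ by setting,
for $s\in\{x,y\}$ and $|u|<d$,
\[
\theta(s)_{u,\emptyset}=t\langle us,f\rangle,\qquad
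\theta(s)_{u,us}=1\ \text{ if }|us|<d,
\]
all other entries being zero. For a word $w$, the entry
$\theta(w)_{\emptyset,\emptyset}$ is the sum of the products
$\prod_jt\langle w_j,f\rangle$ over all factorisations of $w$ into non-empty words $w_j$
of length at most $d$. Therefore
\begin{equation}\label{series}
\theta(p)_{\emptyset,\emptyset}=\sum_{N\ge0}t^N\langle p,f^N\rangle
\quad\text{for all }p\in R.
\end{equation}

Let $i=2d-2$. By the Amitsur-Levitzki theorem $\theta(G_i)=0$, and so
$\theta(X_{i+1})=0$. From Lemma~\ref{recurrence} and \eqref{series} we see that every
power of $f$ is orthogonal to $P_k$ for all $k\ge2m_{i+2}$. The homogeneous components of
$f^N$ have degree at least $N$. Thus $f^N=0$ in $A$ for $N\ge2m_{i+2}$.
\end{proof}

\begin{remark}\label{open}
(a) Let $F$ be uncountable and consider infinite dimensional graded $F$-algebras. By
Theorems \ref{main} and \ref{lower}, the infimum of $\limsup_nn^{-2}H_A(n)$ over graded
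nil algebras is $\frac12$. By Theorems \ref{lower} and \ref{nil}, the infimum of
$\liminf_nn^{-2}H_A(n)$ over nil algebras is also $\frac12$. Neither infimum is attained.

(b) Our estimates do not bound $\limsup_nn^{-2}H_A(n)$ for the algebra of
Theorem~\ref{nil}, because the numbers $T$ and $\nu$ in Theorem~\ref{growth} are
unbounded along the even levels. Over an uncountable field a graded algebra is nil if
and only if, for every $r$, its homogeneous $r\times r$-matrices of positive degree are
nilpotent, see \cite{A} and \cite{S}. Hence a graded algebra that is nil and has
quadratic growth exists over such a field precisely when one algebra in
Theorem~\ref{matrices} can serve for all $r$, any finite number of generators being
allowed. We leave this question open.
\end{remark}

\end{document}
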